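\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Sb}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\id}{\mathrm{Id}}

\begin{document}

\title[A Short Proof of Universality]{A Short Proof of the Universality of the Homotopy Interleaving Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg and Lesnick proved that the homotopy interleaving distance on $\R$-indexed diagrams of spaces is an extended pseudometric, and that it is the largest one which is stable and homotopy invariant. We obtain both results, in full generality, from a single explicit construction. Given a finite chain of interleavings and weak equivalences, we write down a subspace of a product of cones, together with two functions on it whose sublevelset filtrations recover the two ends of the chain. The verification consists of one deformation retraction and finitely many pullbacks. It uses no model structure on diagrams, no cofibrant replacement, and no colimits of diagrams.
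\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In topological data analysis, a data set is often studied through a diagram of spaces indexed by the real line, and the basic theorems say that nearby data sets give nearby diagrams. Such a statement requires a distance between diagrams. The classical interleaving distance is too rigid, since it can be infinite on two diagrams of the same homotopy type. Blumberg and Lesnick \cite{BL} repaired this by allowing each diagram to be replaced by a weakly equivalent one before it is interleaved. They showed that the resulting \emph{homotopy interleaving distance} $d_{HI}$ satisfies the triangle inequality, and that it is the largest distance obeying two natural axioms.

The existing proofs treat these two facts separately, and both work in the projective model structure on diagrams of spaces. Our purpose is to deduce the two facts together from one elementary construction. We first recall the statements, and then describe the construction and compare it with earlier arguments.

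\subsection{Axioms for a Distance on $\R$-Spaces}
As in \cite{BL}, $\Top$ is the category of compactly generated weakly Hausdorff (CGWH) spaces, and an \emph{$\R$-space} is a functor $X\colon\R\to\Top$. Its \emph{internal maps} $X_{r,s}\colon X_r\to X_s$, for $r\leq s$, are arbitrary continuous maps. A morphism of $\R$-spaces is a natural transformation, and it is a \emph{weak equivalence} if its components are weak homotopy equivalences. We write $X\simeq Y$ when a finite zigzag of weak equivalences joins $X$ to $Y$.

A function $\gamma\colon T\to\R$ on a space $T$, continuous or not, has a \emph{sublevelset filtration} $\Sb(\gamma)$. This is the $\R$-space formed by the subspaces $\Sb(\gamma)_r=\{y\in T\mid\gamma(y)\leq r\}$ and their inclusions. For two functions on $T$, put $d_\infty(\gamma,\kappa)=\sup_{y\in T}|\gamma(y)-\kappa(y)|$, which we take to be $0$ if $T$ is empty. The word \emph{distance} means extended pseudometric.

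\begin{definition}[\cite{BL}]
A distance $d$ on $\R$-spaces is
\begin{enumerate}
\item \emph{stable} if $d(\Sb(\gamma),\Sb(\kappa))\leq d_\infty(\gamma,\kappa)$ for all spaces $T$ and all functions $\gamma,\kappa\colon T\to\R$;
\item \emph{homotopy invariant} if $X\simeq Y$ implies $d(X,Y)=0$;
\item \emph{homology bounding} if $d_B(\B_{H_iX},\B_{H_iY})\leq d(X,Y)$ whenever $H_iX$ and $H_iY$ are pointwise finite dimensional.
\end{enumerate}
\end{definition}

Here $H_i$ is singular homology over a fixed field, $\B$ denotes the barcode, and $d_B$ is the bottleneck distance; see Section~\ref{Sec:Algebraic}.

\subsection{Properties of the Homotopy Interleaving Distance}
The definition of $d_{HI}$ is recalled in Section~\ref{Sec:HI}. We prove the two main theorems of \cite{BL}.

\begin{theorem}\label{Thm:Properties}
The function $d_{HI}$ is a stable, homotopy invariant, and homology bounding distance on $\R$-spaces.
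\end{theorem}

\begin{theorem}[Universality]\label{Thm:Universality}
Every stable and homotopy invariant distance $d$ on $\R$-spaces satisfies $d\leq d_{HI}$.
\end{theorem}

The idea is easiest to see in the problem of realizing a single $\R$-space $X$ as a sublevelset filtration. Embed each $X_s$ as the base of its cone $CX_s$. Call a point $y\in\prod_{s\in\R}CX_s$ a \emph{thread} if it has a birth time $\gamma(y)\in\R$, in the following sense: before that time its coordinates avoid the bases, and from that time on they lie in the bases and follow the internal maps of $X$. Now take a thread born by time $r$, and push its coordinates with $s<r$ toward the apexes. These coordinates leave the bases immediately, so we still have a thread, now born exactly at $r$. At the end of the push, all that is left is the point $y_r\in X_r$. Thus $\Sb(\gamma)_r$ deformation retracts onto a copy of $X_r$.

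For a chain of $\R$-spaces joined by interleavings and acyclic fibrations, we take one thread in each $\R$-space and ask that neighboring threads be compatible. The same push works, and the birth times at the two ends of the chain give the functions we need. A chain containing one interleaving yields universality, and a chain containing two yields the triangle inequality.

\subsection{Extensions}
The argument applies without change to diagrams indexed by $\R^m$. For a single interleaving, it also produces objectwise homotopy equivalences, not only weak ones. See Remark~\ref{Rem:Extensions}.

\subsection{Other Related Work}
The plan of proving universality by realizing an interleaving with two nearby functions comes from Lesnick's work on persistence modules \cite{Lesnick}, and was carried out for spaces in \cite[Section 5]{BL}. There one takes a projective cofibrant replacement of the interleaving and passes to its colimit. The main work is to show that every point of the colimit has a first index at which it appears. This is done by induction over cell attachments, with a passage to retracts and several results on colimits of closed inclusions. The recent equivariant version of Halder, Sau, and Sen \cite{HSS} also proceeds by cofibrant replacement. In our construction, points have birth times by definition, and that analysis is not needed.

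The triangle inequality was proved in \cite[Section 4]{BL} with a homotopy left Kan extension. The simplest earlier proof we know is that of Lanari and Scoccola \cite[Lemma 2.2 and Proposition 2.3]{LS}, generalized in \cite{Scoccola}. They pull interleavings back along acyclic fibrations, and they credit M\'emoli \cite{Memoli} for the use of pullbacks. Step~2 of our proof is based on their idea. Their argument is short, and unlike ours it applies in any cofibrantly generated model category. Our main saving is therefore in the proof of universality. A further saving is that the triangle inequality needs no construction of its own: we never reduce a zigzag to a span or build interleaving morphisms on a pullback.

Three other ingredients are known. Chains are the usual way to describe a quotient of a metric, and $d_{HI}$ is viewed as such a quotient in \cite{LS,Scoccola}. Lemma~\ref{Lem:Brown} is a case of Brown's factorization lemma \cite{Brown}. Making a map $A\to B$ injective by replacing its target with $B\times CA$ is a folklore trick. To our knowledge, the space of threads and its use here are new.

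\subsection{Outline of the Paper}
Section~\ref{Sec:Background} collects the facts we need about cones and fibrations. Section~\ref{Sec:Distance} defines $d_{HI}$ and checks the routine parts of Theorem~\ref{Thm:Properties}. Section~\ref{Sec:Chains} contains the construction, and Section~\ref{Sec:Conclusion} deduces the triangle inequality and universality from it. No result of \cite{BL} or \cite{LS} is used.

\section{Background}\label{Sec:Background}

\subsection{CGWH Spaces and Cones}
Products and subspaces are formed in $\Top$, so they carry the compactly generated refinements of their usual topologies \cite[Chapter 5]{May}. We need only their universal property: a map from a CGWH space into a subspace of a product is continuous if and only if each of its coordinates is continuous.

The \emph{cone} $CA$ on a space $A$ is obtained from $(A\times[0,1])\sqcup\{*\}$ by collapsing the closed subspace $(A\times\{1\})\sqcup\{*\}$ to a point, the \emph{apex} $*$. It is again CGWH, and $C\emptyset=\{*\}$. We identify $A$ with the closed subspace $A\times\{0\}$, the \emph{base} of $CA$. The formulas $h_u[a,t]=[a,\max(t,u)]$ and $h_u(*)=*$ define a homotopy $h\colon CA\times[0,1]\to CA$ such that
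\begin{equation}\label{Eq:Cone}
h_0=\id,\qquad h_1(CA)=\{*\},\qquad h_u(CA)\cap A=\emptyset\quad\text{for all }u>0.
\end{equation}

\subsection{Acyclic Fibrations}
An \emph{acyclic fibration} is a Serre fibration which is also a weak homotopy equivalence. By the long exact sequence of homotopy groups, a Serre fibration is acyclic exactly when all of its fibers are non-empty and weakly contractible. Hence any pullback of an acyclic fibration is an acyclic fibration.

\begin{lemma}\label{Lem:Brown}
If $w\colon X\to Y$ is a weak equivalence of $\R$-spaces, then there exist an $\R$-space $P$ and objectwise acyclic fibrations $X\xleftarrow{p}P\xrightarrow{q}Y$.
\end{lemma}

\begin{proof}
Let $P_r=\{(x,\omega)\in X_r\times Y_r^{[0,1]}\mid\omega(0)=w_r(x)\}$, and put $p_r(x,\omega)=x$ and $q_r(x,\omega)=\omega(1)$. All of this is natural in $r$. The map $p_r$ is a pullback of the acyclic fibration $Y_r^{[0,1]}\to Y_r$ given by evaluation at $0$. The map $q_r$ is the standard path space fibration associated to $w_r$ \cite[Proposition 4.64]{Hatcher}. Constant paths give a section $j$ of $p_r$ with $q_rj=w_r$. Since $j$ and $w_r$ are weak homotopy equivalences, so is $q_r$.
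\end{proof}

\section{The Homotopy Interleaving Distance}\label{Sec:Distance}

\subsection{Interleavings}
For a functor $X$ on $\R$ and $\delta\geq0$, let $X(\delta)$ be the shifted functor, with $X(\delta)_r=X_{r+\delta}$. A \emph{$\delta$-interleaving} between $X$ and $Y$ is a pair of morphisms $\varphi\colon X\to Y(\delta)$ and $\psi\colon Y\to X(\delta)$ satisfying
\[
\psi_{r+\delta}\,\varphi_r=X_{r,r+2\delta},\qquad \varphi_{r+\delta}\,\psi_r=Y_{r,r+2\delta}\qquad\text{for all }r\in\R.
\]
If $\gamma,\kappa\colon T\to\R$ and $d_\infty(\gamma,\kappa)\leq\delta$, then the inclusions
\begin{equation}\label{Eq:Sublevel}
\Sb(\gamma)_r\subset\Sb(\kappa)_{r+\delta},\qquad \Sb(\kappa)_r\subset\Sb(\gamma)_{r+\delta}
\end{equation}
form a $\delta$-interleaving.

\subsection{Algebraic Stability}\label{Sec:Algebraic}
A functor $M$ from $\R$ to finite dimensional vector spaces is a direct sum of interval modules \cite{CB}, and its \emph{barcode} $\B_M$ is the multiset of intervals that occur. The \emph{bottleneck distance} between two barcodes is the infimum of those $\delta$ for which there is a partial matching with two properties: matched intervals $I,J$ satisfy $I\subset J+[-\delta,\delta]$ and $J\subset I+[-\delta,\delta]$, and no unmatched interval contains a closed interval of length $2\delta$. As in \cite{BL}, the homology bounding axiom rests on the following theorem, which we use nowhere else.

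\begin{theorem}[Algebraic stability \cite{CCGGO,BaL}]\label{Thm:AST}
If two functors $M,N$ from $\R$ to finite dimensional vector spaces are $\delta$-interleaved, then $d_B(\B_M,\B_N)\leq\delta$.
\end{theorem}

\subsection{Homotopy Interleavings}\label{Sec:HI}

\begin{definition}[\cite{BL}]
Two $\R$-spaces $X$ and $Y$ are \emph{$\delta$-homotopy-interleaved} if some $X'\simeq X$ and $Y'\simeq Y$ admit a $\delta$-interleaving. The infimum of all such $\delta$, taken to be $\infty$ if there are none, is $d_{HI}(X,Y)$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{Thm:Properties}, except for the triangle inequality]
The definition is symmetric in $X$ and $Y$. If $X\simeq Y$, then taking $X'=Y'=Y$ shows that $d_{HI}(X,Y)=0$; this includes the case $X=Y$. Stability follows from \eqref{Eq:Sublevel}. Finally, $H_i$ preserves $\delta$-interleavings and sends weak equivalences to isomorphisms. So if $X$ and $Y$ are $\delta$-homotopy-interleaved, then $H_iX$ and $H_iY$ are $\delta$-interleaved, and Theorem~\ref{Thm:AST} gives the homology bounding axiom.
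\end{proof}

\section{Lifting Chains to Functions}\label{Sec:Chains}

\subsection{Chains}

\begin{definition}
An \emph{$\epsilon$-link} between $\R$-spaces $A$ and $B$ is either
\begin{enumerate}
\item an $\epsilon$-interleaving between $A$ and $B$, or
\item when $\epsilon=0$, an objectwise acyclic fibration $A\to B$ or $B\to A$.
\end{enumerate}
A \emph{chain} from $X$ to $Y$ is a sequence of $\R$-spaces $X=X^0,X^1,\dots,X^n=Y$ with an $\epsilon_i$-link between $X^{i-1}$ and $X^i$ for each $i\geq1$. Its \emph{length} is $\epsilon_1+\dots+\epsilon_n$.
\end{definition}

Thus an $\epsilon$-link consists of a morphism $A\to B(\epsilon)$, a morphism $B\to A(\epsilon)$, or one of each. Chains can be reversed and concatenated.

\begin{proposition}\label{Prop:Main}
For $\R$-spaces $X,Y$ and $\delta\geq0$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $X$ and $Y$ are $\delta$-homotopy-interleaved.
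\item There is a chain of length $\delta$ from $X$ to $Y$.
\item There are a space $T$ and functions $\gamma,\kappa\colon T\to\R$ with $\Sb(\gamma)\simeq X$, $\Sb(\kappa)\simeq Y$, and $d_\infty(\gamma,\kappa)\leq\delta$.
\end{enumerate}
\end{proposition}

Lemma~\ref{Lem:Brown} replaces each weak equivalence in a zigzag by two $0$-links, so (i) implies (ii). By \eqref{Eq:Sublevel}, (iii) implies (i). It remains to prove that (ii) implies (iii).

\subsection{The Space of Threads}
Fix a chain $X^0,\dots,X^n$ of length $\delta$ from $X$ to $Y$. An \emph{index} is a pair $(i,s)\in\{0,\dots,n\}\times\R$. An \emph{arrow} from $(i,s)$ to $(j,t)$ is a map $X^i_s\to X^j_t$ which is either an internal map (with $j=i$) or a component of a morphism in one of the links (with $j=i\pm1$).

\begin{definition}
A point $y=(y^i_s)$ of the product $\prod_{(i,s)}CX^i_s$ is a \emph{thread} if there are real numbers $\gamma^0(y),\dots,\gamma^n(y)$, its \emph{birth times}, such that
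\begin{enumerate}
\item[(T1)] $y^i_s$ lies in the base $X^i_s$ if and only if $s\geq\gamma^i(y)$;
\item[(T2)] $|\gamma^i(y)-\gamma^{i-1}(y)|\leq\epsilon_i$ for $1\leq i\leq n$;
\item[(T3)] $\alpha(y^i_s)=y^j_t$ for every arrow $\alpha$ from $(i,s)$ to $(j,t)$ with $s\geq\gamma^i(y)$.
\end{enumerate}
Let $T$ be the subspace of the product consisting of all threads.
\end{definition}

By (T1), a thread determines its birth times, so each $\gamma^i$ is a function $T\to\R$.

\begin{proof}[Proof that \textup{(ii)} implies \textup{(iii)}]
We take $\gamma=\gamma^0$ and $\kappa=\gamma^n$. By (T2), $d_\infty(\gamma^0,\gamma^n)\leq\delta$. By (T1) and (T3), the projections
\[
\pi_r\colon\Sb(\gamma^0)_r\to X^0_r,\qquad y\mapsto y^0_r,
\]
are well defined and natural in $r$. We will show that each $\pi_r$ is a weak homotopy equivalence, so that $\Sb(\gamma^0)\simeq X$. Reversing the chain leaves $T$ unchanged, so the same argument gives $\Sb(\gamma^n)\simeq Y$.

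Fix $r$, write $S=\Sb(\gamma^0)_r$, and put $r_i=r+\epsilon_1+\dots+\epsilon_i$, with $r_0=r$. Call an index $(i,s)$ \emph{late} if $s\geq r_i$, and \emph{early} otherwise. The arrows of the $i$th link increase $s$ by $\epsilon_i=r_i-r_{i-1}$, so an arrow with late source has late target. Let
\[
L\subset\prod_{(i,s)\text{ late}}X^i_s
\]
be the subspace of those $x$ such that $\alpha(x^i_s)=x^j_t$ for every arrow $\alpha$ from a late index $(i,s)$ to an index $(j,t)$. If $y\in S$, then $\gamma^i(y)\leq r_i$ for all $i$ by (T2), so the late coordinates of $y$ form a point $\rho(y)\in L$. Thus $\pi_r$ factors as
\[
S\xrightarrow{\ \rho\ }L\longrightarrow X^0_r,
\]
where the second map is $x\mapsto x^0_r$. We treat the two maps in turn.

\medskip
\noindent\emph{Step 1: $\rho$ is a homotopy equivalence.}
Suppose that the late coordinates of a point $y\in\prod CX^i_s$ form a point of $L$, and that none of its early coordinates lies in a base. Then (T1)--(T3) hold with $\gamma^i(y)=r_i$, so $y\in S$.

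In particular, placing every early coordinate at the apex defines a map $\sigma\colon L\to S$, and $\rho\sigma=\id$. For $y\in S$ and $u\in[0,1]$, let $G_u(y)$ be the result of applying $h_u$ to every early coordinate of $y$ and leaving the late coordinates fixed. Then $G_0(y)=y$. For $u>0$, we have $G_u(y)\in S$ by \eqref{Eq:Cone} and the preceding paragraph. Each coordinate of $G$ is continuous in $(y,u)$, so $G$ is a homotopy in $S$ from $\id$ to $G_1=\sigma\rho$.

\medskip
\noindent\emph{Step 2: $L\to X^0_r$ is a weak homotopy equivalence.}
Define $L_k$ in the same way as $L$, but for the shorter chain $X^0,\dots,X^k$. Then $L_n=L$, and $x\mapsto x^0_r$ is a homeomorphism $L_0\to X^0_r$. So it suffices to show that each projection $L_k\to L_{k-1}$ is a weak homotopy equivalence.

The coordinates $x^k_s$ of a point of $L_k$ are the images of $z=x^k_{r_k}$ under the internal maps of $X^k$. We may therefore identify $L_k$ with the subspace of pairs $(x,z)\in L_{k-1}\times X^k_{r_k}$ satisfying the equations imposed by the $k$th link. For each morphism of that link, the equation at the first late index of its source implies all the others, by naturality. Writing $a=x^{k-1}_{r_{k-1}}$, the conditions are thus
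\begin{align}
z&=\varphi(a)&&\text{if the link contains }\varphi\colon X^{k-1}\to X^k(\epsilon_k),\label{Eq:Phi}\\
\psi(z)&=X^{k-1}_{r_{k-1},\,r_{k-1}+2\epsilon_k}(a)&&\text{if the link contains }\psi\colon X^k\to X^{k-1}(\epsilon_k).\label{Eq:Psi}
\end{align}

Suppose that the link contains $\varphi$. Then \eqref{Eq:Phi} determines $z$ as a continuous function of $x$. If $\psi$ is also present, the link is an interleaving, and \eqref{Eq:Psi} follows from \eqref{Eq:Phi}. Hence $L_k\to L_{k-1}$ is a homeomorphism.

Otherwise, the link is a single objectwise acyclic fibration $\psi$, we have $\epsilon_k=0$, and the only condition is $\psi(z)=a$. Then $L_k\to L_{k-1}$ is a pullback of the acyclic fibration $\psi_{r_k}$, and so is a weak homotopy equivalence.
\end{proof}

\begin{remark}\label{Rem:Extensions}
We did not use that the order on $\R$ is total. For diagrams indexed by the product poset $\R^m$, take birth times in $\R^m$, read $s+\epsilon$ as $s+(\epsilon,\dots,\epsilon)$, and read $|\cdot|$ as the sup norm. Then Proposition~\ref{Prop:Main} and the two proofs below hold word for word.

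Also, if the chain is a single interleaving, then the map in Step~2 is a homeomorphism. In that case $\Sb(\gamma)\to X$ and $\Sb(\kappa)\to Y$ are objectwise homotopy equivalences, with no assumption on the spaces $X_r$ and $Y_r$.
\end{remark}

\section{The Triangle Inequality and Universality}\label{Sec:Conclusion}

\begin{proof}[End of the proof of Theorem~\ref{Thm:Properties}]
Let $W$ and $X$ be $\delta$-homotopy-interleaved, and let $X$ and $Y$ be $\epsilon$-homotopy-interleaved. Concatenating the chains given by Proposition~\ref{Prop:Main}\,(ii) produces a chain of length $\delta+\epsilon$ from $W$ to $Y$. By the same proposition, $W$ and $Y$ are $(\delta+\epsilon)$-homotopy-interleaved. Taking infima gives $d_{HI}(W,Y)\leq d_{HI}(W,X)+d_{HI}(X,Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Universality}]
Let $X$ and $Y$ be $\delta$-homotopy-interleaved, and choose $\gamma$ and $\kappa$ as in Proposition~\ref{Prop:Main}\,(iii). If $d$ is a stable and homotopy invariant distance, then
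\[
d(X,Y)\leq d(X,\Sb(\gamma))+d(\Sb(\gamma),\Sb(\kappa))+d(\Sb(\kappa),Y)\leq0+\delta+0.
\]
Taking the infimum over $\delta$ gives $d(X,Y)\leq d_{HI}(X,Y)$.
\end{proof}

\end{document}
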